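\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\caO}{\mathcal{O}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\longra}{\longrightarrow}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title[Infinitesimal variations of Hodge structure via vector fields]{Infinitesimal variations of Hodge structure of curves in surfaces via vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

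\begin{document}

\begin{abstract}
Gonz\'alez-Alonso and Torelli proved that, for every smooth ample curve in $\mP^1\times\mP^1$, the infinitesimal variation of Hodge structure of a general embedded deformation is an isomorphism. We give a short proof, consisting of a lemma of linear algebra and a residue computation at the points where a vector field is tangent to the curve. The same argument applies to all smooth projective toric surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Consider a smooth connected projective complex curve $Z$ of genus $g$, and a first-order deformation of $Z$ with Kodaira--Spencer class $\xi\in H^1(T_Z)$. Its infinitesimal variation of Hodge structure (IVHS) is the cup-product map
\[
\xi\cdot\colon H^0(K_Z)\longra H^1(\caO_Z)\cong H^0(K_Z)^*,
\]
which we also regard as a symmetric bilinear form on $H^0(K_Z)$. For general $\xi$ this map is an isomorphism (see \cite{Gri83} or \cite[Lemma 1.3]{FP22}).

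The situation is less clear when $Z=\{\sigma=0\}$ is cut out by a section of an ample line bundle $L$ on a smooth projective surface $X$, and is only allowed to move in $|L|$. The available deformations are then $\{\sigma+\epsilon\tau=0\}$ with $\tau\in H^0(L)$. The corresponding class $\xi_\tau\in H^1(T_Z)$ is the image of $\tau_{|Z}$ under the connecting homomorphism of
\begin{equation}\label{eq:normal}
0\longra T_Z\longra T_{X|Z}\longra N_{Z/X}\cong L_{|Z}\longra 0 .
\end{equation}
Every $\xi_\tau$ kills the $1$-forms coming from $X$, so its rank is at most $g-q(X)$. The following definition and conjecture are due to Gonz\'alez-Alonso and Torelli \cite{GT24}.

\begin{definition}
The line bundle $L$ has \emph{maximal infinitesimal variation at $Z$} if $\xi_\tau\cdot$ has rank $g-q(X)$ for some (equivalently, for general) $\tau\in H^0(L)$.
\end{definition}

\begin{conjecture}\label{conj}
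If $L$ is sufficiently ample, this happens at every smooth $Z\in|L|$.
\end{conjecture}

The case $X=\mP^2$ is a theorem of Favale and Pirola \cite{FP22}. Sernesi \cite{Ser25} found another proof, based on the Cayley--Bacharach property of the intersection of two polar curves, which also covers nodal plane curves. Our purpose is to give a short proof of the main result of \cite{GT24}.

\begin{theorem}[Theorem \ref{thm:quadric}]\label{main-thm}
Let $X=\mP^1\times\mP^1$, let $L=\caO_X(d,e)$ with $d,e\geq 1$, and let $Z\in|L|$ be any smooth curve. Then $\xi_\tau\cdot\colon H^0(K_Z)\to H^1(\caO_Z)$ is an isomorphism for general $\tau\in H^0(L)$.
\end{theorem}

The original proof follows the strategy of \cite{FP22}. It expresses the IVHS in Green's generalized Jacobian ring and studies the duality maps of this ring. It then derives two incompatible bounds for the dimension of a variety of decomposable elements, one of them from the Uniform Position Theorem. Zhang \cite{Zha25} adapted this method to nondegenerate curves in Hirzebruch surfaces, under a bound on the dimension of a piece of the toric Jacobian ideal.

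We argue on the curve instead. A general vector field on $X$ is tangent to $Z$ at finitely many points $p_1,\dots,p_n$. Evaluating $1$-forms on these tangent vectors maps $H^0(K_Z)$ onto a subspace $V$ of the \emph{algebra} $\mC^n$, and makes all the forms $\xi_\tau$ diagonal at once. We show that if $a\in V$ lies in the kernel of a form of the largest rank, then $V$ contains every positive power of $a$. If the theorem failed, we could choose the vector field so that $a$ is invertible, and $V$ would contain $(1,\dots,1)$. But this vector produces a non-zero section of $\Omega^1_{X|Z}$, which is a sum of negative line bundles.

Besides Serre duality on $Z$ and Bertini's theorem, only elementary facts are used, and all bidegrees are treated together. Two ideas come from earlier work. The case of the square $a^2$ is the argument of \cite[Lemmas 1.3 and 2.4]{FP22} and \cite[Lemma 3.5]{GT24}, which we reprove in a few lines. Writing a Kodaira--Spencer class as a sum of Schiffer variations is classical (see \cite{Gri83}), and Sernesi does so at the ramification points of a cover of $\mP^1$ in \cite[Theorem 1.4]{Ser25}. The new step is the passage from $a^2$ to all powers of $a$, which takes the place of both dimension bounds.

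Since so little about the surface is needed, we also obtain Conjecture \ref{conj} for toric surfaces, with no positivity assumption.

\begin{theorem}[Theorem \ref{thm:toric}]
Let $Z$ be a smooth connected curve in a smooth projective toric surface $X$. Then $\xi_\tau\cdot$ is an isomorphism for general $\tau\in H^0(\caO_X(Z))$.
\end{theorem}

Section \ref{sect:forms} contains the lemma on powers. In Section \ref{sect:IVHS} we diagonalize the IVHS and deduce a criterion for it to be an isomorphism. Section \ref{sect:quadric} checks the criterion for $\mP^1\times\mP^1$, which completes the proof of Theorem \ref{main-thm}. Toric surfaces are treated in Section \ref{sect:toric}.

\section{Diagonal forms and their kernels}\label{sect:forms}

We view $\mC^n$ as an algebra under the coordinatewise product, with unit $\one=(1,\dots,1)$, and equip it with the bilinear form $\langle a,b\rangle=\sum_i a_ib_i$. Let $V\subseteq\mC^n$ be a linear subspace. Each $c\in V^\perp$ defines a symmetric bilinear form on $V$,
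\[
Q_c(a,b)=\sum_{i=1}^n c_ia_ib_i,\qquad\text{with}\qquad \ker Q_c=\{a\in V\mid ca\in V^\perp\}.
\]

\begin{lemma}\label{lem:powers}
Let $c\in V^\perp$ be such that $Q_c$ has the largest rank among these forms, and let $a\in\ker Q_c$. Then $a^k\in V$ for all $k\geq1$. In particular, if no coordinate of $a$ vanishes, then $\one\in V$.
\end{lemma}

\begin{proof}
Let $w\in V^\perp$. For $t$ in a small disc around $0$, the form $Q_{c+tw}$ still has the largest rank, so the kernels of these forms make up a holomorphic vector bundle over the disc. Extend $a$ to a section $a(t)$ of this bundle. Differentiating $(c+tw)\,a(t)\in V^\perp$ at $t=0$ gives
\begin{equation}\label{eq:derivative}
wa+c\,a'(0)\in V^\perp .
\end{equation}
We pair this with $a\in V$. Since $ca\in V^\perp$ and $a'(0)\in V$, we find
\[
\langle w,a^2\rangle=-\langle ca,a'(0)\rangle=0 .
\]
As $w\in V^\perp$ was arbitrary, $a^2\in V$.

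Now take the particular direction $w=ca\in V^\perp$. Then \eqref{eq:derivative} says that the vector $b=a^2+a'(0)$ of $V$ lies in $\ker Q_c$, so it too extends to a section $b(t)$. Replacing $a(t)$ by $a(t)-t\,b(t)$, we obtain a section with
\[
a(0)=a,\qquad a'(0)=-a^2 .
\]

We prove that $a^k\in V$ by induction on $k$, simultaneously for all pairs $(c,a)$ as in the statement. The case $k=1$ is trivial. Assume the claim for $k$. Applied to the pairs $(c+tw,a(t))$, it gives $a(t)^k\in V$ for all small $t$. Differentiating at $t=0$ yields $-k\,a^{k+1}\in V$, which is the claim for $k+1$.

Finally, if all $a_i\neq0$, then $\prod_{i=1}^n(\one-a/a_i)=0$. Expanding the product expresses $\one$ as a linear combination of $a,\dots,a^n$.
\end{proof}

\begin{remark}
An induction by repeated differentiation on an incidence variety also appears, for a different purpose, in the proof of the Gordan--Noether theorem by Bricalli, Favale and Pirola \cite{BFP23}.
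\end{remark}

\section{IVHS of curves in surfaces with vector fields}\label{sect:IVHS}

The surface enters the problem only through the sequence \eqref{eq:normal}. We therefore fix any exact sequence
\begin{equation}\label{eq:extension}
0\longra T_Z\longra E\longra N\longra 0
\end{equation}
on $Z$ in which $N$ is a line bundle, and denote by $\xi_\tau\in H^1(T_Z)$ the coboundary of $\tau\in H^0(N)$.

Suppose that $v\in H^0(E)$ vanishes nowhere, and that its image $s\in H^0(N)$ has only simple zeros $p_1,\dots,p_n$. Then $v_i:=v(p_i)$ is a non-zero tangent vector to $Z$, and we set
\[
\ev\colon H^0(K_Z)\to\mC^n,\quad \alpha\mapsto\bigl(\alpha(v_1),\dots,\alpha(v_n)\bigr),\qquad V:=\ev\bigl(H^0(K_Z)\bigr).
\]
Choose disjoint discs $\Delta_i$ around the $p_i$, with coordinates $z_i$ centred at $p_i$, scaled so that $\partial_i:=\partial/\partial z_i$ takes the value $v_i$ at $p_i$. For $\tau\in H^0(N)$, the meromorphic function $\tau/s$ has principal part $c_i/z_i$ at $p_i$, for some $c_i\in\mC$. We write $c(\tau)=(c_1,\dots,c_n)$.

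\begin{proposition}\label{prop:residues}
In this situation the following statements hold.
\begin{enumerate}
\item The image of $\tau\mapsto c(\tau)$ is exactly $V^\perp$.
\item For $\alpha,\beta\in H^0(K_Z)$, the Serre pairing of $\xi_\tau\cdot\alpha$ and $\beta$ equals $Q_{c(\tau)}(\ev\alpha,\ev\beta)$.
\item If $\one\in V$, then $H^0(E^\vee)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The quotients $\tau/s$ are precisely the sections of $\caO_Z(p_1+\dots+p_n)$. By Serre duality, given principal parts come from a meromorphic function if and only if their product with each holomorphic $1$-form $\alpha$ has total residue zero \cite[\S18]{For81}. For the principal parts $c_i/z_i$, this total residue is $\sum_i c_i\,\alpha(v_i)$.

(2) Since $v-\partial_i$ vanishes at $p_i$, on $\Delta_i$ we can write
\begin{equation}\label{eq:frame}
v=\partial_i+z_iu_i
\end{equation}
with $u_i$ a holomorphic section of $E$. Put $h=\tau/s$. Then $\tau$ has the holomorphic lifting $hv$ on $U=Z\setminus\{p_1,\dots,p_n\}$, and the holomorphic lifting $hz_iu_i$ on $\Delta_i$. Their differences $h\,\partial_i$ on $U\cap\Delta_i$ form a \v{C}ech cocycle representing $\xi_\tau$. Hence the Serre pairing, normalized as a sum of residues, is
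\[
\sum_{i=1}^n\Res_{p_i}\bigl(h\,\alpha(\partial_i)\,\beta\bigr)=\sum_{i=1}^n c_i\,\alpha(v_i)\,\beta(v_i).
\]

(3) Let $\beta\in H^0(K_Z)$ satisfy $\beta(v_i)=1$ for all $i$. Over $U$ we have $E=T_Z\oplus\caO_Z\,v$, so there is a section $\omega$ of $E^\vee$ on $U$ which equals $\beta$ on $T_Z$ and has $\omega(v)=1$. Over $\Delta_i$ the sections $\partial_i,u_i$ form a frame of $E$, because $u_i$ maps to the generator $s/z_i$ of $N$. By \eqref{eq:frame},
\[
\omega(\partial_i)=\beta(\partial_i),\qquad \omega(u_i)=\frac{1-\beta(\partial_i)}{z_i}.
\]
Both functions are holomorphic at $p_i$, since $\beta(v_i)=1$. Thus $\omega$ extends to a non-zero global section of $E^\vee$.
\end{proof}

Together with Lemma \ref{lem:powers}, this gives the criterion. In its proof, note that $v$ is chosen after the $1$-form.

\begin{theorem}\label{thm:criterion}
Assume that in \eqref{eq:extension}
\begin{enumerate}
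\item[(a)] the image of $H^0(E)\to H^0(N)$ has no base points,
\item[(b)] $E$ has a nowhere vanishing section, and
\item[(c)] $H^0(E^\vee)=0$.
\end{enumerate}
Then $\xi_\tau\cdot\colon H^0(K_Z)\to H^1(\caO_Z)$ is an isomorphism for general $\tau\in H^0(N)$.
\end{theorem}

\begin{proof}
The rank of $\xi_\tau\cdot$ takes its largest value on a dense Zariski-open subset of $H^0(N)$. Fix $\tau$ in this subset, and suppose that $\xi_\tau\cdot\alpha=0$ for some non-zero $\alpha\in H^0(K_Z)$.

Take $v\in H^0(E)$ general. By (b), it vanishes nowhere. By (a) and Bertini's theorem, its image in $H^0(N)$ has only simple zeros, none of which is a zero of $\alpha$. So Proposition \ref{prop:residues} applies, and no coordinate of $a=\ev\alpha$ vanishes.

By parts (1) and (2) of the proposition, the bilinear forms defined by the sections of $N$ are exactly the pull-backs of the $Q_c$, $c\in V^\perp$, under the surjection $\ev\colon H^0(K_Z)\to V$. Such a pull-back preserves the rank. Therefore $Q_{c(\tau)}$ has the largest rank among the $Q_c$, and $a\in\ker Q_{c(\tau)}$. Lemma \ref{lem:powers} gives $\one\in V$, and then part (3) contradicts (c).

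Hence $\xi_\tau\cdot$ is an injective map between spaces of dimension $g$.
\end{proof}

\section{Curves in $\mP^1\times\mP^1$}\label{sect:quadric}

It remains to check the three conditions for the normal sequence of a curve in $X=\mP^1\times\mP^1$.

\begin{theorem}\label{thm:quadric}
Let $L=\caO_X(d,e)$ with $d,e\geq1$, and let $Z\in|L|$ be smooth. Then $\xi_\tau\cdot$ is an isomorphism for general $\tau\in H^0(L)$. That is, $L$ has maximal infinitesimal variation at $Z$.
\end{theorem}

\begin{proof}
The curve $Z$ is ample, hence connected. We apply Theorem \ref{thm:criterion} to \eqref{eq:normal}, where
\[
E=T_{X|Z}=\caO_Z(2,0)\oplus\caO_Z(0,2).
\]
Both summands are globally generated. This gives (a), and also (b), because general sections of the two summands have no common zero. Their degrees $2e$ and $2d$ are positive, which gives (c). Finally, the restriction $H^0(L)\to H^0(N_{Z/X})$ is surjective because $H^1(\caO_X)=0$.
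\end{proof}

\begin{remark}
Let $f\colon Z\to\mP^2$ be an immersion. The rank two bundle $E=f^*T_{\mP^2}$ is globally generated, and $E^\vee\subseteq f^*\caO_{\mP^2}(-1)^{\oplus3}$ has no sections. By Theorem \ref{thm:criterion}, the IVHS of a general first-order deformation of $f$ is an isomorphism. This includes the theorems of \cite{FP22} on smooth plane curves and of \cite{Ser25} on nodal ones.
\end{remark}

\section{Curves in toric surfaces}\label{sect:toric}

On an arbitrary toric surface the vector fields need not generate $N_{Z/X}$. We therefore apply the criterion to a subsheaf of $T_{X|Z}$.

\begin{theorem}\label{thm:toric}
Let $Z$ be a smooth connected curve in a smooth projective toric surface $X$. Then $\xi_\tau\cdot$ is an isomorphism for general $\tau\in H^0(\caO_X(Z))$. In particular, Conjecture \ref{conj} holds for $X$.
\end{theorem}

\begin{proof}
We may assume $g\geq1$. Then $Z$ meets the open torus, since the boundary curves are rational. Let $x,y$ be coordinates on the torus. The vector fields $x\partial_x$ and $y\partial_y$ extend to $X$. Let $E\subseteq T_{X|Z}$ be the subsheaf generated by them and by $T_Z$. It is locally free of rank two, and $N=E/T_Z\subseteq N_{Z/X}$ is a line bundle.

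The images of $x\partial_x$ and $y\partial_y$ generate $N$ by construction, so (a) holds. In particular, these two sections of $E$ have no common zero. They are linearly independent outside a finite set, so a general linear combination of them vanishes nowhere. This is (b).

For (c), let $\omega\in H^0(E^\vee)$. The functions $\lambda=\omega(x\partial_x)$ and $\mu=\omega(y\partial_y)$ are holomorphic on $Z$, hence constant, and $\omega=\lambda\,dx/x+\mu\,dy/y$ at the points of the torus. The restriction of $\omega$ to $T_Z$ is a holomorphic $1$-form, so its residues vanish:
\[
\lambda\ord_p(x_{|Z})+\mu\ord_p(y_{|Z})=0\qquad\text{for all }p\in Z.
\]
If $\omega\neq0$, these linear equations with integer coefficients have a non-zero solution, and hence a solution in coprime integers $(l,m)$. Then $x^ly^m$ is a non-zero constant on $Z$. So $Z$ is the closure of a translate of a one-dimensional subtorus, contradicting $g\geq1$.

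Theorem \ref{thm:criterion} now provides a section of $N\subseteq N_{Z/X}$ whose coboundary induces an isomorphism $H^0(K_Z)\to H^1(\caO_Z)$. By naturality, this coboundary is the same for \eqref{eq:extension} and for \eqref{eq:normal}. The section lifts to $H^0(\caO_X(Z))$ because $H^1(\caO_X)=0$, and the statement for general $\tau$ follows by semicontinuity of the rank.
\end{proof}

\begin{remark}
For $E=T_{X|Z}$ with $Z$ ample, condition (c) is necessary for some $\xi_\tau\cdot$ to be an isomorphism \cite[Proposition 2.2]{Ser25}. Theorem \ref{thm:criterion} is a converse in the presence of enough vector fields along $Z$. It gives no information when $H^0(T_{X|Z})=0$, so Conjecture \ref{conj} in general requires a further idea.
\end{remark}

\end{document}
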